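\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\textsc{DistReserve}}
\newcommand{\DC}{\textsc{DistCut}}

\title{Improved Upper and Lower Bounds for Online Facility Location in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online facility location with uniform facility costs when the demands arrive in random order. Kaplan, Naori and Raz [SODA'23] showed that the optimal competitive ratio lies between $2$ and $3$. Huang and Jiang (2026) lowered the upper bound to $2.42$ when the number $n$ of demands is known, and showed that rules based only on arrival time and distance cannot improve on their algorithm.

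We improve both ends of this range. We give a $2.29$-competitive algorithm for known $n$, which may reserve a site and open it later, once a nearby demand arrives. We then show that no algorithm is $2$-competitive, even for i.i.d.\ demands from a known distribution. This answers a question of Kaplan, Naori and Raz. When $n$ is unknown, we prove a lower bound of $2.145$ for all algorithms, and of $2.313$ for algorithms that open facilities only at demand points. Ours is such an algorithm, so its use of $n$ cannot be avoided.
\end{abstract}

\section{Introduction}\label{sec:intro}

In online facility location, demand points in a metric space are revealed one at a time, and each must be connected to an open facility before the next is revealed. Every facility has the same price, a connection costs its length, and no decision can be undone. Meyerson~\cite{Meyerson} introduced the problem and gave an algorithm that is $8$-competitive when the order of the demands is uniformly random.

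Kaplan, Naori and Raz~\cite{KNR} showed that the exact ratio of Meyerson's algorithm is $4$, and that halving its opening probabilities yields a ratio of $3$. They also proved a lower bound of $2$, which holds already for i.i.d.\ demands from a known distribution, and asked whether $2$ is attainable in that model.

The best upper bound so far is due to Huang and Jiang~\cite{HJ}, who assume that the number $n$ of demands is known. Their algorithm, \DC, opens a facility at a demand if the elapsed fraction of the input is at most $\mu$ times the distance to the nearest facility. Its ratio is $\max\{2+2\mu,\,1+e^{-1-\mu}/\mu\}$, which is just below $2.42$ for the best $\mu$. They also show that this is optimal among rules that decide whether to open the current demand from its arrival time and its distance alone.

\subsection{Our Contribution}

Our main result is a $2.29$-competitive randomized algorithm for known $n$, which we call \DR\ (Theorem~\ref{thm:main}). It runs in polynomial time and opens facilities only at demands that have already arrived.

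The algorithm runs the rule of \DC\ with a smaller $\mu$. A demand that narrowly misses the cutoff may leave a \emph{reservation}, which becomes a facility if a suitable neighbor arrives soon afterwards. The analysis starts from the first point of each optimal cluster, as in~\cite{HJ}, and has two new ingredients. First, each demand pays for its own reservation: a neighbor that can confirm the reservation could also have arrived earlier, opened a facility, and shortened that demand's connection. Second, a cluster whose first point is badly placed can be too expensive for our bound. We compensate for this by pairing each such outcome with the one in which another point of the cluster comes first.

It is natural to hope that the true ratio is $2$. We show that it is not, even in the i.i.d.\ model (Theorem~\ref{thm:iid}). The margin we obtain there is very small, but it grows considerably when $n$ is unknown, which is the setting of~\cite{Meyerson,KNR} (Theorem~\ref{thm:free}).

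\begin{center}
\begin{tabular}{lll}
\hline
 & Previous & This paper\\
\hline
Upper bound, $n$ known & $2.42$ \cite{HJ} & $2.29$\\
Lower bound, $n$ known (also i.i.d.) & $2$ \cite{KNR} & $2.0001$\\
Lower bound, $n$ unknown & $2$ \cite{KNR} & $4/(2-e^{-2})>2.145$\\
\quad with facilities only at demand points & $2$ \cite{KNR} & $2/(1-e^{-2})>2.313$\\
\hline
\end{tabular}
\end{center}

The first and last rows show that knowing $n$ strictly improves the optimal ratio for algorithms that open facilities only at demand points. This class contains the algorithms for uniform costs in~\cite{Meyerson,KNR,HJ}. We do not determine the optimal ratio in any of these settings.

\subsection{Additional Related Work}

For adversarial arrival orders the optimal ratio is $\Theta(\log n/\log\log n)$, by a result of Fotakis~\cite{Fotakis}. Lang~\cite{Lang} and Kaplan, Naori and Raz~\cite{KNR} study orders that are only partly random, and Grandoni, Leonardi and Russo~\cite{GLR} study adversarial batches that arrive in random order. For non-uniform facility costs and known $n$, Peng and Tang~\cite{PT} give a $4.2674$-competitive random-order algorithm and a lower bound of $3$. Their lower bound uses non-uniform costs or restricted facility sites, and does not apply to our problem. Gupta and Singla~\cite{GS} survey the random-order model.

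\subsection{Organization of the paper}

Section~\ref{sec:def} fixes the model. Section~\ref{sec:alg} presents and analyzes \DR, with one calculus estimate deferred to Appendix~\ref{app:calc}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:disc} lists what remains open.

\section{Problem Definition}\label{sec:def}

An instance consists of a metric space $(M,d)$, known in advance, and a multiset $U$ of $n$ demands in $M$. A facility may be opened at any point of $M$, and we normalize its cost to $1$. When a demand arrives, the algorithm may open facilities, and then pays the distance $d(F,u)$ from the demand $u$ to the current facility set $F$. We write $\ALG$ for the total cost, and $\OPT=\min_{F\subseteq M}\{|F|+\sum_{u\in U}d(F,u)\}$. A \emph{cluster} is the set $C$ of demands served by one facility $c^*$ of a fixed optimal solution. Its cost is $\OPT(C)=1+\sum_{u\in C}d(c^*,u)$.

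In the \emph{random-order model}, $U$ arrives in uniformly random order, and an algorithm is $c$-competitive if $\E[\ALG]\le c\cdot\OPT$ on every instance. In the \emph{i.i.d.\ model}, the $n$ demands are independent samples from a distribution, the algorithm knows both $n$ and the distribution, and the requirement is $\E[\ALG]\le c\cdot\E[\OPT]$.

An algorithm is \emph{horizon-free} if it is not given $n$. It is a \emph{demand-site} algorithm if it opens facilities only at demands that have already arrived, including the current one. We write $x^+=\max\{x,0\}$.

\section{\texorpdfstring{\DR}{DistReserve} is \texorpdfstring{$2.29$}{2.29}-Competitive}\label{sec:alg}

We adopt two conventions in this section. First, we replace $d$ by the metric $\min\{d,1\}$ and set $d(\emptyset,u)=1$. This is without loss of generality: if the true distance of a demand from $F$ exceeds $1$ when it has to be connected, we open a private facility at the demand, pay $1$, and do not add this facility to $F$.

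Second, we use a continuous clock. The algorithm draws $n$ independent exponential variables of mean $1$, sorts them, and treats the $i$th smallest as the arrival time of the $i$th demand. This is its only use of $n$. Because the order is uniformly random, we may equivalently assume that \emph{the demands have independent exponential arrival times of mean $1$}. Given the run up to any time, each remaining demand then arrives independently at rate $1$.

Algorithm~\ref{alg:main} uses the constants
\[
\mu=0.145,\qquad \lambda=0.68,\qquad \nu=(1+\lambda)\mu=0.2436 .
\]

\begin{algorithm2e}[ht]
\caption{\DR}\label{alg:main}
\For{a demand $u$ that arrives at time $t$}{
  $F\leftarrow$ the facilities open just before $u$ arrived;\quad $y\leftarrow d(F,u)$\;
  \For{each reservation whose zone contains $u$ and whose deadline is at least $t$}{
    Open the reserved site and delete the reservation\tcp*{$u$ confirms it}
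  }
  \uIf{$t\le\mu y$}{Open a facility at $u$\;}
  \ElseIf{$t\le\nu y$}{
    With probability $\min\{1,y/\lambda\}$, open a facility at $u$\;
    Otherwise, draw $r$ uniformly from $[(1-\lambda)y,\,y]$ and reserve $u$, with deadline $t+y$ and zone
    $\{w\in M:\ d(u,w)\le r\ \text{ and }\ \lambda\mu\, d(F,w)\ge t-\mu y\}$\;
  }
  Connect $u$ to the nearest open facility\;
}
\end{algorithm2e}

All tests in a round, and the zone created in it, refer to the set $F$ from before that round. A zone does not change afterwards, and membership in it is tested from the stored $F$. We let $\ALG(u)$ be the connection cost of $u$, plus $1$ if $u$ is opened, either on arrival or through its reservation. We write $\ALG(C)=\sum_{u\in C}\ALG(u)$.

We first explain the design informally. The test $t\le\mu y$ is the rule of \DC. It is wasteful on isolated demands, for which it adds about $\mu y$ to a connection cost of $y$. It is too cautious on $m$ coincident demands, which it leaves without a facility with probability $e^{-\mu my}$. Reservations help in the second case without hurting in the first: an isolated reservation is never confirmed, while a dense group effectively has the longer window $t\le\nu y$.

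The main task is to pay for reservations in all intermediate geometries. Define
\[
W(z,t)=\min\{\mu z-(1-\lambda)t,\ \nu z-t\}^+ .
\]
This function is nondecreasing in $z$, and it is at most $\mu z$ and at most $(\nu z-t)^+$. The next lemma shows that, from any state, a demand at distance $z$ costs at most $(1+\mu)z$, just as it would without reservations.

\begin{lemma}\label{lem:restart}
Condition on the run up to and including time $t_0$. Let $v$ be a demand that has not arrived, and whose distance from the open facilities is at most $z$. Then $\E[\ALG(v)]\le z+W(z,t_0)$.
\end{lemma}

\begin{proof}
Continue the run after $t_0$ with $v$ removed. In this run, let $F_t$ be the facilities open just before time $t$, let $U_t$ be the demands that have not arrived before $t$, and let $\delta(t)=d(F_t,v)\le z$. The arrival time of $v$ is independent of this run and has density $\varphi(t)=e^{-(t-t_0)}$. The true run agrees with this one until $v$ arrives. All integrals below are over times after $t_0$.

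We first measure what $v$ gains from its neighbors. Let
\[
G(s)=\sum_{w\in U_s}\bigl(\delta(s)-d(v,w)\bigr)^+\,\one[s\le\mu\, d(F_s,w)] .
\]
Each $w\in U_s$ arrives at rate $1$. If it arrives at time $s$, then it reduces $\delta$ by at least its term in $G(s)$. Hence $\E[\delta(t)]\le z-\E\int_{t_0}^tG(s)\,ds$. Since $\int_s^\infty\varphi=\varphi(s)$, we get
\begin{equation}\label{eq:save}
\E\int\varphi(t)\delta(t)\,dt\ \le\ z-\E\int\varphi(s)G(s)\,ds .
\end{equation}

Next, consider the sets of times
\[
I=\{t>t_0:\ t\le\mu\delta(t)\},\qquad P=\{t>t_0:\ \mu\delta(t)<t\le\nu\delta(t)\}.
\]
For $t\in P$, let $\theta(t)$ be the probability, given the run before $t$, that $v$ is ever opened if it arrives at time $t$. Then
\begin{equation}\label{eq:cost}
\E[\ALG(v)]\le\E\left[\int\varphi\delta+\int_I\varphi\cdot(1-\delta)+\int_P\varphi\theta\right].
\end{equation}

Put $\sigma(t)=(t-\mu\delta(t))/\lambda$. The second condition in the zone of $v$ reads $\sigma(t)\le\mu\,d(F_t,w)$. The first condition holds with probability at most $(\delta(t)-d(v,w))^+/(\lambda\delta(t))$. A demand in $U_t$ arrives by the deadline with probability at most $\delta(t)$. Finally, $v$ is opened immediately with probability at most $\delta(t)/\lambda$. By a union bound,
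\begin{equation}\label{eq:fire}
\lambda\,\theta(t)\le\delta(t)+\sum_{w\in U_t}\bigl(\delta(t)-d(v,w)\bigr)^+\,\one[\sigma(t)\le\mu\, d(F_t,w)] .
\end{equation}

Split $P$ into $P_0$, where $\sigma(t)\le t_0$, and $P_1$, where $\sigma(t)>t_0$. Let $t\in P_1$ and $s=\sigma(t)$. From $t\in P$ we have $s\le\mu\delta(t)<t$. Going back from time $t$ to time $s$ can only enlarge $U_t$ and the distances to the facilities. Therefore $s\in I$, and~\eqref{eq:fire} gives $\lambda\theta(t)\le\delta(s)+G(s)$. Also $\varphi(t)\le\varphi(s)$. The map $\sigma$ is piecewise linear with slope $1/\lambda$ and upward jumps, so a change of variables yields
\[
\int_{P_1}\varphi\theta\ \le\ \int_I\varphi\cdot(\delta+G).
\]
We substitute this and~\eqref{eq:save} in~\eqref{eq:cost}, and use $\varphi,\theta\le1$. The result is
\[
\E[\ALG(v)]\le z+\E\bigl[\,|I|+|P_0|\,\bigr],
\]
where $|\cdot|$ denotes length. The sets $I$ and $P_0$ are disjoint, and each of their points satisfies $t_0<t\le\min\{\mu z+\lambda t_0,\ \nu z\}$. Their total length is thus at most $W(z,t_0)$.
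\end{proof}

We now turn to a cluster $C$ with $m\ge2$ demands, and bound its cost given its first arrival. Let $\eps=0.245$. Fix a time $t$ and a distance $b$, and abbreviate $W(z)=W(z,t)$ and $\beta=\min\{z,b\}$. In the following definition, $y$ stands for the distance of the first point from the facilities, $z$ for that of another point of $C$, and $b$ for the distance between the two:
\[
\begin{array}{c|c|c}
 & h(y) & f(y,z)\\ \hline
t\le\mu y & 1 & \beta+W(\beta)\\[2pt]
\mu y<t\le\nu y & 1+\eps & \pi\bigl(\beta+(\nu z-t)^+\bigr)+(1-\pi)\bigl(z+W(z)\bigr)\\[2pt]
\nu y<t & y & z+W(z)
\end{array}
\]
Here
\[
\pi=\min\Bigl\{1,\frac{(y-b)^+}{\lambda y}\Bigr\}\cdot\one[t\le\mu y+\lambda\mu z]
\]
is the probability that the other point lies in the zone of the first, if the first is reserved. In all three cases,
\begin{equation}\label{eq:crude}
f(y,z)\le z+(\nu z-t)^+ .
\end{equation}

\begin{lemma}\label{lem:first}
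Suppose that the first demand of $C$ to arrive is $a$, at time $t$. Condition on $a$, on $t$, and on the run before $t$. Let $y_u$ be the distance of $u$ from the facilities open just before $t$. Then
\[
\E[\ALG(C)]\le h(y_a)+\sum_{v\in C\setminus\{a\}}f(y_a,y_v),
\]
where the term of $v$ is evaluated with $b=d(a,v)$.
\end{lemma}

\begin{proof}
Write $y=y_a$ and $\beta_v=\min\{y_v,d(a,v)\}$. If $t\le\mu y$, then $a$ costs $1$, and we apply Lemma~\ref{lem:restart} to each other $v$ with $z=\beta_v$. If $t>\nu y$, then $a$ costs at most $y$, and we apply it with $z=y_v$.

Assume now that $\mu y<t\le\nu y$. If $a$ is opened immediately, it costs $1$, and each $v$ costs at most $\beta_v+W(\beta_v)\le f(y,y_v)$ in expectation.

Otherwise $a$ is reserved. Condition on its radius $r$, and let $K$ be the set of the $k$ other demands of $C$ in its zone. A demand $v\notin K$ costs at most $y_v+W(y_v)$ in expectation, by Lemma~\ref{lem:restart}. A demand $v\in K$ can be opened only if it arrives by time $\nu y_v$, which has probability at most $(\nu y_v-t)^+$.

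Consider the connection cost of $v\in K$. If the reservation of $a$ is ever confirmed, this happens before $v$ is connected, because either $v$ arrives after the deadline or $v$ is itself able to confirm it. In that case $v$ pays at most $\beta_v$. If it is never confirmed, $v$ pays at most $y_v\le\beta_v+y$.

Averaged over $r$, the costs listed so far give $f(y,y_v)$ for each $v$, apart from the extra $y$ in the last case. What remains is the connection cost of $a$, which is at most $y$, plus $1$ if the reservation is confirmed and $ky$ if it is not. The reservation stays unconfirmed with probability at most $e^{-ky}$. The expected remainder is therefore at most
\[
y+1+(ky-1)^+e^{-ky}\le 1+y+e^{-2}.
\]
Averaging with the immediate opening, we obtain at most
\[
1+\Bigl(1-\frac y\lambda\Bigr)^+(y+e^{-2})\le1+\frac{(\lambda+e^{-2})^2}{4\lambda}<1+\eps. \qedhere
\]
\end{proof}

The bound of Lemma~\ref{lem:first} is poor when $a$ lies between the open facilities and the rest of its cluster. The other points then have long connections, yet they are too far from $a$ to confirm its reservation. However, each of these points is farther from the facilities than $a$ is, so it is more likely to be opened when it comes first. The next lemma exploits this by averaging the two roles within a pair.

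\begin{lemma}\label{lem:pair}
Let $m\ge2$ and $b\ge0$. Let $y=y(t)$ and $z=z(t)$ be nonincreasing functions with values in $[0,1]$ such that $y\le z\le y+b$. Define
\[
\Psi(t)=\tfrac12\bigl[h(y)+(m-1)f(y,z)+h(z)+(m-1)f(z,y)\bigr]-(1+\mu)mb .
\]
Then $\int_0^\infty me^{-mt}\,\Psi(t)\,dt\le2.29$.
\end{lemma}

\begin{proof}
Let $t_1=\sup\{t:t\le\mu y(t)\}$ and $t_2=\sup\{t:t\le\nu y(t)\}$. Since $y$ is nonincreasing, $y(t)\le t_1/\mu$ for $t>t_1$, and $y(t)\le t_2/\nu$ for $t>t_2$. It follows that $t_1\le t_2\le\nu t_1/\mu$. We bound $\Psi$ on three intervals.

\medskip\noindent\emph{Before $t_1$.} Here $t\le\mu y\le\mu z$. Both values of $h$ are $1$ and both values of $f$ are at most $(1+\mu)b$. Hence $\Psi\le1$.

\medskip\noindent\emph{Between $t_1$ and $t_2$.} Here $\mu y<t\le\nu y$, and both values of $h$ are at most $1+\eps$. We claim that
\begin{equation}\label{eq:middle}
f(y,z)+f(z,y)\le2(1+\mu)b+2(\nu y-t)+1.014\min\{b,y\}.
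\end{equation}

Suppose first that $b\ge y$. Then $\pi=0$ in $f(y,z)$. Since $(1-\lambda)t\le(1-\lambda^2)\mu y\le\mu y$ and $t>\mu y$,
\[
f(y,z)\le(y+b)+W(y+b)\le(1+\mu)(y+b)-(1-\lambda)t\le(1+\mu)b+(1+\lambda\mu)y .
\]
By~\eqref{eq:crude}, $f(z,y)\le y+(\nu y-t)\le(1+\mu)b-\mu y+(\nu y-t)$. Adding the two bounds gives~\eqref{eq:middle}, because $\lambda<1$.

Suppose now that $b<y$. In both orders $\beta=b$, and the indicator in $\pi$ equals $1$ since $t\le\nu y$. So in both orders $1-\pi\le\chi$, where $\chi=(b/y-(1-\lambda))^+/\lambda$. Using $z\le y+b$, we obtain
\[
f(y,z)\le b+\chi y+\nu(y+b)-t,\qquad f(z,y)\le b+\chi(y-b)+\nu y-t .
\]
The second bound also holds if $t\le\mu z$, when $f(z,y)=b+W(b)$. For $\xi=b/y$ we have
\[
(\xi-0.32)(2-\xi)=0.72\,\xi-(\xi-0.8)^2\le0.72\,\xi,
\]
and so $\chi(2y-b)\le\frac{18}{17}b$. Now~\eqref{eq:middle} follows from $\nu+\frac{18}{17}<1.304=2\mu+1.014$.

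With $y\le t_1/\mu$, inequality~\eqref{eq:middle} gives
\begin{equation}\label{eq:psi2}
\Psi(t)\le1+\eps+m\Bigl(\frac{\nu t_1}{\mu}-t\Bigr)+0.507\,m\min\Bigl\{b,\frac{t_1}{\mu}\Bigr\}.
\end{equation}

\medskip\noindent\emph{After $t_2$.} Here $t>\nu y$, so $h(y)=y$. By~\eqref{eq:crude}, $f(z,y)\le y$ and $f(y,z)\le z+(\nu z-t)^+$. Also $h(z)\le z+(1+\eps)\one[t\le\nu z]$. Using $y\le t_2/\nu$ and $z\le t_2/\nu+b$, we get
\begin{equation}\label{eq:psi3}
\Psi(t)\le\frac{mt_2}{\nu}-\Bigl(\frac12+\mu\Bigr)mb+\frac m2(t_2+\nu b-t)^++\frac{1+\eps}2\,\one[t\le t_2+\nu b].
\end{equation}

\medskip
It remains to integrate. Put $X=mt_1/\mu$, $x=mt_2/\nu$ and $B=mb$, so that $x\le X$ and $\mu X\le\nu x$. The integral of the right side of~\eqref{eq:psi3} against $me^{-mt}$ over $t>t_2$ equals
\[
e^{-\nu x}\Bigl[x-\Bigl(\frac12+\mu\Bigr)B+\frac{\nu B+\eps(1-e^{-\nu B})}{2}\Bigr]\le e^{-\nu x}(x-0.493B),
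\]
since $1-e^{-\nu B}\le\nu B$ and $\frac12+\mu-\frac{\nu(1+\eps)}2>0.493$. Together with~\eqref{eq:psi2} and the bound before $t_1$, this shows that the whole integral is at most $1+J$, where
\begin{equation}\label{eq:J}
J=\int_{\mu X}^{\nu x}e^{-s}\bigl(\eps+\nu X-s+0.507\min\{B,X\}\bigr)\,ds+e^{-\nu x}(x-1-0.493B).
\end{equation}
Lemma~\ref{lem:calc} in the appendix shows that $J\le1.29$.
\end{proof}

The competitive ratio now follows by averaging over the pairs of each cluster.

\begin{theorem}\label{thm:main}
For known $n$, \DR\ is $2.29$-competitive in the random-order model.
\end{theorem}

\begin{proof}
Let $C$ be a cluster with $m$ demands and center $c^*$. If $m=1$, then Lemma~\ref{lem:restart} with $t_0=0$ and $z=1$ gives $\E[\ALG(C)]\le1+\mu$.

Let $m\ge2$. Consider the run of the algorithm on $U\setminus C$ alone, with the same arrival times and coins. Let $y_u(t)$ be the distance of $u$ from the facilities open just before time $t$ in that run. These functions are nonincreasing, and $|y_a(t)-y_v(t)|\le d(a,v)$. The true run agrees with this one until the first point of $C$ arrives. That point is uniform in $C$, its arrival time has density $me^{-mt}$, and the two are independent of each other and of the run on $U\setminus C$.

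By Lemma~\ref{lem:first}, $\E[\ALG(C)]$ is at most the expectation, over the run on $U\setminus C$, of
\[
\frac1{m(m-1)}\sum_{a\ne v}\int_0^\infty me^{-mt}\bigl[h(y_a(t))+(m-1)f(y_a(t),y_v(t))\bigr]\,dt ,
\]
where the sum is over ordered pairs in $C$. Fix that run. For each unordered pair $\{a,v\}$, apply Lemma~\ref{lem:pair} with $y=\min\{y_a,y_v\}$, $z=\max\{y_a,y_v\}$ and $b=d(a,v)$. By the triangle inequality through $c^*$,
\[
\E[\ALG(C)]\le2.29+\frac{1+\mu}{m-1}\sum_{a\ne v}d(a,v)\le2.29+2(1+\mu)\sum_{u\in C}d(c^*,u)\le2.29\,\OPT(C).
\]
Summing over the clusters completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In all our hard instances, the demands are independent samples from a fixed distribution, and $n$ is either fixed or random and independent of them. Given $n$ and the multiset of demands, their order is uniformly random. A $c$-competitive random-order algorithm therefore satisfies $\E[\ALG]\le c\cdot\E[\OPT]$ on these instances.

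We choose the parameters so that opening a facility never pays off in expectation, while the optimum gains from regions that turn out to be crowded. The following lemma extends the charging argument in the lower bound of~\cite{KNR}.

\begin{lemma}\label{lem:charge}
Let $\delta,\gamma,L>0$. Assume that $n$ is fixed or that the algorithm is horizon-free, and that $\E[n-\ell\mid n\ge\ell]\le L$ for every possible round $\ell$. Assume also that every site $p$ at which the algorithm may open a facility satisfies $\E[(\delta-d(p,v))^+]\le\gamma$ for a fresh demand $v$. Then
\[
\E[\ALG]\ge\frac{\delta\,\E[n]}{\max\{1,\delta+L\gamma\}} .
\]
\end{lemma}

\begin{proof}
The connection cost of a demand $v$ is at least $\delta-\sum_p(\delta-d(p,v))^+$, where the sum is over the open facilities. A facility contributes at most $\delta$ to these sums in the round in which it is opened. In all later rounds together it contributes at most $L\gamma$ in expectation. So if $A$ is the total connection cost and $k$ is the number of facilities, then $\E[A]+(\delta+L\gamma)\E[k]\ge\delta\,\E[n]$. The left side is at most $\max\{1,\delta+L\gamma\}\cdot\E[\ALG]$.
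\end{proof}

We use a two-level version of the subset points of~\cite{KNR}. Given $g>0$ and integers $N,Q,n_0$, take $N$ groups of $Q$ \emph{base points} each. Distinct base points are at distance $g$ within a group and $2g$ across groups. For every nonempty set $S$ of at most $n_0$ base points, add the following:
\begin{itemize}
\item a point $s_S$ at distance $g$ from each point of $S$, and $2g$ from the other base points;
\item if $S$ lies within one group, a point $c_S$ at distance $g/2$ from each point of $S$, at distance $g$ from the rest of that group, and at distance $2g$ from the other groups.
\end{itemize}
Every added point $p$ satisfies $|d(p,x)-d(p,x')|\le d(x,x')\le d(p,x)+d(p,x')$ for all base points $x,x'$. Hence the maximum of $|d(p,x)-d(p',x)|$ over base points $x$ defines a metric on all the points that agrees with the prescribed distances.

The demands are uniform over the base points. Any site is at distance at least $2g$ from all base points, except for one group and at most $n_0$ further points. It is at distance less than $g$ from at most $n_0$ base points. So Lemma~\ref{lem:charge} applies with
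\begin{equation}\label{eq:gamma}
\delta=2g,\qquad\gamma=\frac gN\Bigl(1+\frac{2n_0}Q\Bigr).
\end{equation}
Suppose that $n\le n_0$, and let $m_i$ be the number of demands in group $i$. An offline solution can open $s_S$ for the set $S$ of all demanded points, and add a suitable $c_{S'}$ in any group where this helps. Therefore
\begin{equation}\label{eq:opt}
\OPT\le1+\sum_{i=1}^N\min\Bigl\{gm_i,\ 1+\frac{gm_i}2\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:iid}
Every algorithm has competitive ratio greater than $2.0001$ in the i.i.d.\ model. The same holds in the random-order model with known $n$.
\end{theorem}

\begin{proof}
Take $g=1/4$, $n=n_0=L=2N$ and $Q=N^2$, and let $N\to\infty$. By~\eqref{eq:gamma}, $\delta+L\gamma=1+o(1)$, so $\E[\ALG]\ge(1-o(1))N$.

The $i$th term of~\eqref{eq:opt} equals $m_i/4-(m_i-8)^+/8$. Here $m_i$ has mean $2$ and converges in distribution to a Poisson variable $Y$ of mean $2$. Moreover,
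\[
\Pr[Y=9]+2\Pr[Y=10]=e^{-2}\Bigl(\frac{2^9}{9!}+\frac{2^{11}}{10!}\Bigr)>2.6\cdot10^{-4}.
\]
For large $N$ we thus have $\E[\OPT]\le1+\frac N2(1-6.5\cdot10^{-5})$. The ratio is at least $2.00013-o(1)$.
\end{proof}

For horizon-free algorithms we let $n$ be geometric, so that the past reveals nothing about the remaining length of the input. This is the familiar source of hardness in randomized ski rental; see~\cite{KMMO}.

\begin{theorem}\label{thm:free}
In the random-order model, every horizon-free algorithm has competitive ratio at least $4/(2-e^{-2})>2.145$. Every horizon-free demand-site algorithm has competitive ratio at least $2/(1-e^{-2})>2.313$.
\end{theorem}

\begin{proof}
Let $Z$ be exponential with mean $1$, and let $N\to\infty$ in both parts.

For the first claim, take $g=1/N$, $L=N^2$, $n_0=N^3$ and $Q=N^4$. Let $n=\min\{n',n_0\}$, where $n'$ is geometric with mean $L$. Then $\E[n]=(1-o(1))L$ and $\delta+L\gamma=1+o(1)$, so $\E[\ALG]\ge(2-o(1))N$. Given $n$, the mean of $gm_i$ is $n/L\le n'/L$, and $n'/L$ converges to $Z$ in distribution and in mean value. Jensen's inequality applied to~\eqref{eq:opt} gives
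\[
\E[\OPT]\le N\bigl(\E[\min\{Z,1+Z/2\}]+o(1)\bigr)=N\bigl(1-e^{-2}/2+o(1)\bigr).
\]

For the second claim, take a star with $N$ leaves at distance $g=1/N$ from its center. The demands are uniform over the leaves, and $n$ is geometric with mean $L=N^2/2$. A demand-site algorithm opens only leaves, so Lemma~\ref{lem:charge} applies with $\delta=2g$ and $\gamma=2g/N$. It gives $\E[\ALG]\ge(1-o(1))N$. An offline solution can open the center and any subset of the leaves. Hence $\OPT\le1+\sum_i\min\{gm_i,1\}$, where $m_i$ counts the demands at leaf $i$. Given $n$, the mean of $gm_i$ is $n/(2L)$. As before,
\[
\E[\OPT]\le N\bigl(\E[\min\{Z/2,1\}]+o(1)\bigr)=N\bigl((1-e^{-2})/2+o(1)\bigr).\qedhere
\]
\end{proof}

Since \DR\ is a demand-site algorithm, Theorems~\ref{thm:main} and~\ref{thm:free} give a separation.

\begin{corollary}
Among demand-site algorithms, the optimal random-order competitive ratio is strictly smaller when $n$ is known than when it is not.
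\end{corollary}

\section{Discussion}\label{sec:disc}

For known $n$, the optimal random-order competitive ratio lies in $(2.0001,\,2.29]$. Its exact value remains open, and we do not claim that our analysis of \DR\ is tight. Two features of the proof limit the constant. Lemma~\ref{lem:restart} keeps its overhead below $\mu z$ only because the reservation window is shorter than the original window. Lemma~\ref{lem:pair} treats each pair separately, although not all pairs of a cluster can be unfavorable at once.

Our algorithm is randomized and we give no guarantee for it under adversarial orders, so the deterministic algorithm and the adversarially robust algorithm of~\cite{HJ} remain the best known of their kinds. For unknown $n$, the best upper bound is still the ratio $3$ of~\cite{KNR}. It would be interesting to know whether $2/(1-e^{-2})$ is attainable there. Finally, our lower bounds are weaker when facilities may be opened away from the demands. This raises the question of whether an online algorithm can use such sites to improve its ratio.

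\appendix
\section{The Estimate Used in Lemma~\ref{lem:pair}}\label{app:calc}

Recall that $\mu=0.145$, $\lambda=0.68$, $\nu=0.2436$ and $\eps=0.245$, so $\lambda\mu=0.0986$.

\begin{lemma}\label{lem:calc}
The quantity $J$ in~\eqref{eq:J} is at most $1.29$ whenever $B\ge0$, $0\le x\le X$ and $\mu X\le\nu x$.
\end{lemma}

\begin{proof}
As a function of $B$, the quantity $J$ is affine on $[0,X]$ and decreasing afterwards. It suffices to consider $B=X$ and $B=0$.

\medskip\noindent\emph{The case $B=X$.} Since $0.507+0.493=1$, we have
\[
\frac{\partial J}{\partial x}=e^{-\nu x}\bigl[1+\nu(1+\eps)+\nu(1+\nu)(X-x)\bigr]>0 .
\]
We may therefore increase $x$ to $X$. Evaluating the integral gives
\[
J=e^{-\mu X}(0.6056X-0.755)-\eps e^{-\nu X}.
\]
For $\alpha>0$, the maximum of $e^{-\mu X}(\alpha X-\alpha')$ over $X$ is $(\alpha/\mu)e^{-1-\mu\alpha'/\alpha}$. With $\alpha=0.6056$ and $\alpha'=0.755$, this is less than $1.283$.

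\medskip\noindent\emph{The case $B=0$.} Put $\zeta=\lambda\mu X$. Using $x\le X$,
\[
\frac{\partial J}{\partial X}=-\mu e^{-\mu X}(\eps+\zeta)+\nu(e^{-\mu X}-e^{-\nu x})\le\mu e^{-\mu X}\bigl[(1+\lambda)(1-e^{-\zeta})-\zeta-\eps\bigr].
\]
The bracket is at most $\lambda-\ln(1+\lambda)-\eps<0$. We may therefore decrease $X$ to $x$, and then $J$ becomes
\[
J_0(x)=e^{-\mu x}(\lambda\mu x+\eps-1)+e^{-\nu x}(x-\eps).
\]
With $\zeta=\lambda\mu x$, we have $J_0'(x)=e^{-\nu x}D(x)$, where
\[
D(x)=1-\nu(x-\eps)+\mu e^{\zeta}(\lambda+1-\eps-\zeta).
\]
Its derivative is $D'(x)=-\nu+\lambda\mu^2e^{\zeta}(\lambda-\eps-\zeta)$, which is negative because $e^{\zeta}(\lambda-\eps-\zeta)\le e^{\lambda-\eps-1}<1$. Direct evaluation gives
\[
0<D(5.2)<0.017,\qquad D(5.3)<-0.008,\qquad J_0(5.2)<1.2822 .
\]
Thus $J_0$ attains its maximum in $(5.2,5.3)$, and this maximum is at most $1.2822+0.1\cdot0.017<1.284$.
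\end{proof}

\end{document}
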